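\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Mean ergodic versus power bounded composition operators]{Mean ergodic versus power bounded composition operators on spaces of distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

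\begin{document}

\begin{abstract}
Let $\phi$ be a smooth diffeomorphism of a connected open set $X\subseteq\R^d$, $d\le 3$, where $X$ is not diffeomorphic to $\T\times\R^2$ or $\T^2\times\R$. We prove that the composition operator $C_\phi$ on $\D'(X)$ is mean ergodic if and only if it is power bounded, if and only if a power of $\phi$ belongs to a smooth circle action. Mean ergodicity does not imply power boundedness on the two excluded domains, nor on $\R^d$ for $d\ge4$. The case $d=1$ removes real analyticity from a theorem of Kalmes and Santacreu and answers their question. The proof rests on a result valid in every dimension: if $C_\phi$ is mean ergodic, then all orbit closures of $\phi$ are minimal smooth submanifolds.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the operator $C_\phi u=u\circ\phi$ on the space of distributions $\D'(X)$, endowed with its strong topology. Here $X\subseteq\R^d$ is a domain, i.e.\ a non-empty connected open set, and the symbol $\phi$ is a smooth diffeomorphism of $X$ onto itself. Since $\D'(X)$ is a Montel space, $C_\phi$ is mean ergodic whenever it is power bounded. We ask when the converse holds, and what mean ergodicity says about $\phi$. We write $\T=\R/2\pi\Z$.

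Power boundedness of composition operators on $\D'(X)$ was studied in \cite{K}; for spaces of smooth functions see \cite{AJM,AJK,FGJ}. The closest work is that of Kalmes and Santacreu \cite[Theorem 4.9]{KS}. For a \emph{real analytic} diffeomorphism of an \emph{interval}, they proved that mean ergodicity and power boundedness of $C_\phi$ are both equivalent to $\phi^2=\id$. They left open whether some mean ergodic composition operator on $\D'(\R)$ fails to be power bounded. On an interval, slow growth of the derivatives of the iterates is known to be very restrictive \cite{PS}. This changes in higher dimensions, where skew products of unbounded but arbitrarily slow growth exist \cite{B,F,P}. Our counterexamples adapt those skew products. Systems whose ergodic means converge merely uniformly are studied in \cite{DW}.

The paper is arranged as follows. Section 2 shows that Ces\`aro boundedness of $C_\phi$ already implies mean ergodicity and yields a smooth invariant volume. Section 3 constructs approximate eigenfunctions. With their help, Section 4 proves in every dimension that the orbit closures of $\phi$ are minimal smooth submanifolds (Theorem \ref{structure}). Section 5 describes $\phi$ near these submanifolds when $d=3$. Section 6 contains the main results. Every domain with an effective smooth $\T^2$-action carries a mean ergodic $C_\phi$ which is not power bounded (Theorem \ref{counter}). For $d\le3$ no other domain does, and on all other domains we determine the mean ergodic symbols (Theorem \ref{main}). Thus the two properties coincide on $\D'(\R^d)$ exactly when $d\le3$, and on all domains in $\R^d$ exactly when $d\le2$. For $d\ge4$ we do not decide whether a counterexample can exist on a domain without an effective $\T^2$-action.

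\section{General results}

An operator $V$ on a locally convex space is \emph{power bounded} if its powers are equicontinuous, and \emph{Ces\`aro bounded} if the means $\frac1N\sum_{n=1}^NV^n$ are equicontinuous. It is \emph{(uniformly) mean ergodic} if these means converge pointwise (uniformly on bounded sets). By \cite[Theorem 2.5]{KS}, the following are equivalent on a Montel space: $V$ is mean ergodic; $V$ is uniformly mean ergodic; $V^t$ is mean ergodic; $V$ is Ces\`aro bounded and $V^n/n\to0$ pointwise.

Put $\psi=\phi^{-1}$ and $J_n=|\det D\psi^n|$. On $\D(X)$ let
\[Tf=f\circ\psi,\qquad Sf=J_1\,Tf.\]
Then $C_\phi=S^t$. By the uniform boundedness principle, $C_\phi$ is power bounded or Ces\`aro bounded if and only if $S$ is. A set $\Omega$ is \emph{invariant} if $\psi(\Omega)=\Omega$. We write $\|\cdot\|_s$ for the $C^s$-norm. Given $s$ and $\eps\in(0,1)$, there are $\sigma,C$ such that the interpolation inequality
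\begin{equation}\label{interp}
\|f\|_s\le C\|f\|_{L^1}^{1-\eps}\|f\|_\sigma^\eps
\end{equation}
holds for all $f$ supported in a fixed compact set.

\begin{proposition}\label{volume}
The following are equivalent.
\begin{enumerate}
\item[(i)] $C_\phi$ is Ces\`aro bounded.
\item[(ii)] $C_\phi$ is (uniformly) mean ergodic.
\item[(iii)] $\psi$ preserves a measure $\omega$ with smooth positive density, and $T$ is mean ergodic on $\D(X)$.
\end{enumerate}
In this case every compact subset of $X$ lies in a compact invariant set.
\end{proposition}

\begin{proof}
If $\omega=\rho\,dx$ is invariant, then $S(\rho f)=\rho\,Tf$, so $S$ and $T$ are similar. Hence (iii) implies (ii), which implies (i).

Assume (i). The sequence $S^nf/n$ is bounded in $\D(X)$ and $\|S^nf\|_{L^1}=\|f\|_{L^1}$. By \eqref{interp}, $\|S^nf\|_s=O(n^\eps)$ for all $s,\eps$. So the means of $S$ converge to an operator $Q$, and it remains to find $\omega$.

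Let $f\ge0$. The set $Z=\{Qf=0\}$ is invariant, so $\int_Zf=\int_ZS^nf$ for all $n$, and hence $\int_Zf=\int_ZQf=0$. Therefore $\supp f$ lies in the compact invariant set $\supp Qf$.

Now let $\Omega\subset\operatorname{int}\Omega'$ be compact invariant sets, and let $f\ge 0$ equal $1$ near $\Omega'$. Then $J_n=S^nf$ on $\Omega'$. We claim that $\delta:=\min_\Omega J_n>1/n$ for large $n$. Suppose $\delta\le1/n$. As $\|S^nf\|_1=O(n)$, the set $Y=\{y\in\Omega':J_n(y)\le2\delta\}$ has Lebesgue measure $|Y|\ge c\delta^{2d}$. Put $N=\lceil\delta^{-2d-1}\rceil$ and $\Gamma=\max_{j\le nN}\max_{\Omega'}J_j$. Then $\Gamma\le C\delta^{-1/2}$, so $2\delta\Gamma\le1/2$ if $n$ is large. If $y\in\Omega'$, $\psi^{jn}y\in Y$ and $j<j'<N$, the chain rule gives $J_{j'n}(y)\le J_{jn}(y)/2$. Hence
\[\sum_{j<N}J_{jn}(y)1_Y(\psi^{jn}y)\le2\Gamma.\]
Integration over $\Omega'$ yields $N|Y|\le2\Gamma|\Omega'|$. Thus $\delta^{-1}\le C\delta^{-1/2}$, which is false for large $n$.

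For an invariant probability measure $\nu$ on $\Omega$ we obtain $n\int\log J_1\,d\nu=\int\log J_n\,d\nu=O(\log n)$. So these integrals vanish. Jensen's inequality gives $\int J_n\,d\nu\ge1$, whence $\int Qf\,d\nu\ge1$. The compact invariant set $Z\cap\Omega$ thus carries no invariant probability measure, and must be empty. Exhausting $X$ by such sets $\Omega$ and summing the functions $Qf$ with small positive coefficients, we obtain $\rho$.
\end{proof}

\begin{remark}\label{onto}
Surjectivity of the symbol is no restriction. If $\phi:X\to X$ is injective with nowhere vanishing Jacobian and $C_\phi$ is mean ergodic, the same computation gives $\supp f\subseteq\supp Qf=\supp SQf\subseteq\phi(X)$ for $f\ge0$. Hence $\phi(X)=X$.
\end{remark}

\emph{Until the end of Section 5 we assume that $C_\phi$ is mean ergodic.} Put
\[A_L=\frac1L\sum_{n=0}^{L-1}T^n,\qquad P=\lim_{L\to\infty}A_L .\]
Then $Pf(y)=\int f\,d\mu_y$, where $\mu_y$ is an invariant probability measure on the orbit closure of $y$. We have $T^nA_L=\frac{n+L}LA_{n+L}-\frac nLA_n$ and $\|T^nA_Lf\|_0\le\|f\|_0$. So by \eqref{interp}, for all $s,\eps$ there are $\sigma,C$ with
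\begin{equation}\label{growth}
\|T^nA_Lf\|_s\le C(1+n/L)^\eps\|f\|_\sigma\qquad(n\ge0,\ L\ge1)
\end{equation}
for $f$ supported in a fixed compact set. In particular, all derivatives of $\psi^n$ are $O(n^\eps)$ on compact sets. As $\omega$ is invariant, also $D\psi^{-n}=O(n^\eps)$ there.

\section{Approximate eigenfunctions}

We use an asymptotic language in the spirit of nonstandard analysis. Fix a free ultrafilter on $\N$ and a sequence $\Lambda=(\Lambda_\iota)$ tending to infinity. Numbers, points, measures and functions are now sequences indexed by $\iota$, and assertions are required to hold for all $\iota$ in a member of the ultrafilter. We suppress $\iota$. The map $\psi$, the orders of derivatives and the constants $c,C$ do not depend on $\iota$. Points and supports stay in a fixed compact subset of $X$.

A number $t$ is
\begin{itemize}
\item \emph{tame} if $|t|\le\Lambda^\eps$ for every $\eps>0$;
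\item \emph{small} if $|t|\le\Lambda^{-\eps}$ for some $\eps>0$;
\item \emph{visible} if it is not small, i.e.\ if $1/t$ is tame.
\end{itemize}
The tame numbers modulo the small ones form a field. A function $f$ is tame if every $\|f\|_s$ is tame. A tame function is small if $\|f\|_0$ is small; by interpolation, all its derivatives are then small. If $f$ is tame, then by \eqref{growth} so are $Pf$ and $T^nA_Lf$ for $0\le n\le\Lambda^CL$. Such statements are uniform in the parameters, since we may choose the worst case for each $\iota$.

A \emph{mode} with \emph{frequency} $\theta\in[-\pi,\pi]\setminus\{0\}$ is a tame function $u$ such that $(Tu-e^{i\theta}u)/\theta$ is tame and small. A mode with frequency $\theta'$ is \emph{slower} than $u$ if $\theta'/\theta$ is small.

\begin{lemma}\label{extract}
Let $f$ be tame and let $\ell(g)=\sum_{|\beta|\le s}a_\beta\partial^\beta g(x)$ have tame coefficients. If $\ell(f-Pf)$ is visible, then there is a mode $u=\sum_{n\ge0}c_nT^nf$ with $\sum|c_n|\le2$ such that $\ell(u)$ is visible. If $u$ is not small on an invariant set $Y$, its frequency satisfies
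\begin{equation}\label{freq}
|\theta|\le\text{\rm tame}\cdot\sup_Y|Tf-f|.
\end{equation}
In particular, if $f=|v|^2$ for a mode $v$, then $u$ is slower than $v$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of a time scale.} Put $f_j=(A_{2^{j+1}}-A_{2^j})f$, so that $\sum_{j\ge0}f_j=Pf-f$. The operator $T$ is unitary on $L^2(\omega)$. The spectral multiplier defining $f_j$ is at most $C\min(2^j|\lambda|,(2^j|\lambda|)^{-1})$ at $e^{i\lambda}$, $|\lambda|\le\pi$. Hence $|\langle f_i,f_j\rangle|\le C2^{-|i-j|}\|f\|_{L^2}^2$.

Let $\Gamma$ be a tame bound for $\|f\|_{L^2}$ and all $\|f_j\|_{L^2}$, $\|f_j\|_{8d}$, and let $0<t\le1$. By Fourier expansion on a cube, all $f_j$ lie within $L^2$-distance $t\Gamma/2$ of a space of dimension at most $Ct^{-1/8}$. Among the indices with $\|f_j\|_{L^2}\ge t\Gamma$, consider a family with mutual distances at least $C\log(2/t)$. The Gram matrix of the corresponding normalized vectors has norm at most $2$. By Bessel's inequality, the family has at most $Ct^{-1/8}$ members. So at most $Ct^{-1/8}\log(2/t)$ indices satisfy $\|f_j\|_{L^2}\ge t\Gamma$, and $\sum_j\|f_j\|_{L^2}^{1/4}$ is tame.

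By \eqref{interp}, $\sum_j|\ell(f_j)|^{1/2}$ is tame. Since $\sum_j\ell(f_j)$ is visible, some $\ell(f_j)$ is visible. Put $h=f_j$, $L=2^j$ and $N=L\lceil\Lambda\rceil$. The functions $T^nh$, $0\le n\le N$, are tame.

\emph{Step 2: choice of a frequency.} Replacing derivatives by difference quotients with a visible step, we find a combination $\ell_0$ of evaluations at a fixed number of points $x_i$, with tame coefficients, such that
\[|(\ell-\ell_0)(T^nh)|\le|\ell(h)|/8\qquad(0\le n\le N).\]
Given a visible $r>0$, the pigeonhole principle yields $\mathcal N\subseteq\{0,\dots,N-1\}$, with $|\mathcal N|/N$ visible, such that $|\psi^{-n}x_i-\psi^{-n'}x_i|\le r$ for all $i$ and all $n,n'\in\mathcal N$. For $n'\le n$ in $\mathcal N$,
\[T^{n-n'}h(x_i)-h(x_i)=T^nh(\psi^{-n'}x_i)-T^nh(\psi^{-n}x_i).\]
So for suitable $r$ we have $|\ell(T^{n-n'}h)-\ell(h)|\le|\ell(h)|/2$. With $p(\theta)=\sum_{n<N}\ell(T^nh)e^{-in\theta}$ it follows that
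\[|\mathcal N|\max|p|\ge\Big|\frac1{2\pi}\int_{-\pi}^\pi p(\theta)\Big|\sum_{n\in\mathcal N}e^{in\theta}\Big|^2d\theta\Big|=\Big|\sum_{\substack{n,n'\in\mathcal N\\ n'\le n}}\ell(T^{n-n'}h)\Big|\ge\frac{|\mathcal N|^2|\ell(h)|}4.\]
Thus for some $\theta$ the function $u=\frac1N\sum_{n<N}e^{-in\theta}T^nh$ has $\ell(u)$ visible. It is tame, and so is $N(Tu-e^{i\theta}u)=e^{i\theta}(e^{-iN\theta}T^Nh-h)$.

We have $h=(T-1)g$ with $g=\frac L2A_L^2f$. Summation by parts gives $\|u\|_0\le(|\theta|L+2/\Lambda)\|f\|_0$. As $u$ is not small, $\theta L$ is visible. Hence $1/(N\theta)$ is small and $u$ is a mode.

Finally, $\sup_Y|Tu-u|\le2\sup_Y|Tf-f|$, which gives \eqref{freq}. For a mode $v$, the quotient of $\|T|v|^2-|v|^2\|_0$ by its frequency is small.
\end{proof}

We call frequencies $\theta_1,\dots,\theta_j$ \emph{independent} if
\[|e^{ia\cdot\theta}-1|\big/\max\{|\theta_l|:a_l\ne0\}\]
is visible for every tame $a\in\Z^j\setminus\{0\}$. Small frequencies are independent if each is slower than the preceding one.

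\begin{lemma}\label{count}
Let $u_1,\dots,u_j$ be modes with independent frequencies, all visible at $x$. Then there is a tame $\Gamma$ such that
\[\nu(B(z,r))\le\Gamma r^j\]
for all invariant probability measures $\nu$, all $z\in B(x,1/\Gamma)$ and all visible $r\le1/\Gamma$. Consequently $j\le d$. In particular, there are no $d+2$ successively slower modes which are all visible at one point.
\end{lemma}

\begin{proof}
We may assume $u_l(x)=1$ and $|\theta_1|\ge\dots\ge|\theta_j|$. Let $\Gamma_0$ be a tame Lipschitz constant of the $u_l$, and let $|z-x|$ and $r$ be at most $1/(8\Gamma_0)$. A multiple $\kappa\ge0$ of a Fej\'er kernel has tame degree, has coefficients $O(\Gamma_0r)$, and satisfies $\kappa\ge1$ on $[-2\Gamma_0r,2\Gamma_0r]$. Fix $\chi\in\D((0,\infty))$ with $0\le\chi\le1$ and $\chi=1$ on $[1/2,3/2]$. Put
\[\Phi_l=\chi(|u_l|)\,\kappa(\arg u_l-\arg u_l(z)).\]
Then $\Phi_1\cdots\Phi_j\ge1$ on $B(z,r)$.

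The product $\Phi_i\cdots\Phi_j$ is a combination of tamely many functions
\[g_a=\prod_{l\ge i}\chi(|u_l|)(u_l/|u_l|)^{a_l},\]
and $\|Tg_a-e^{ia\cdot\theta}g_a\|_0/|\theta_i|$ is small. If $a_i\ne0$, invariance of $\nu$ and independence show that $\int g_a\,d\nu$ is small. The terms with $a_i=0$ add up to at most $C\Gamma_0r\,\Phi_{i+1}\cdots\Phi_j$. By induction, $\nu(B(z,r))\le(C\Gamma_0r)^j+\text{small}$. This proves the estimate, because $r$ is visible.

Let $\nu$ be the normalized restriction of $\omega$ to a large compact invariant set, and take $r=1/(\Gamma\log\Lambda)$. Then $cr^d\le\Gamma r^j$, so $j\le d$. For the last assertion, discard the first mode; the remaining frequencies are small and independent.
\end{proof}

This proof applies equally to a volume preserving diffeomorphism of a closed manifold of dimension $d$.

\begin{lemma}\label{recur}
\begin{enumerate}
\item[(a)] If $f\ge0$ is tame and $f(x)$ is visible, then $Pf(x)$ is visible.
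\item[(b)] For every compact $\Omega\subset X$ there are constants $M,\delta_0>0$ such that $\mu_y(B(y,\delta))\ge\delta^M$ for all $y\in\Omega$ and $0<\delta\le\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $Pf(x)$ is small. Lemma \ref{extract} gives a mode $u$ which is visible at $x$ and satisfies $\int|u|\,d\mu_x\le2Pf(x)$. So $P|u|^2(x)$ is small, and we can repeat the argument with $|u|^2$ in place of $f$. This produces $d+2$ successively slower modes visible at $x$, contrary to Lemma \ref{count}.

(b) Fix $\delta_0<\min(1/2,\operatorname{dist}(\Omega,\partial X))$. If no $M$ works, there are $y_\iota\in\Omega$ and $\delta_\iota\le\delta_0$ with $\mu_{y_\iota}(B(y_\iota,\delta_\iota))<\delta_\iota^\iota$. For $\Lambda_\iota=\delta_\iota^{-\iota}$, a standard bump function on $B(y,\delta)$ is tame and contradicts (a).
\end{proof}

\section{The orbit closures of the symbol}

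\begin{theorem}\label{structure}
Let $X\subseteq\R^d$ be a domain and let $C_\phi$ be mean ergodic on $\D'(X)$. Then every orbit closure $K$ of $\phi$ is a minimal, uniquely ergodic, compact smooth submanifold, possibly disconnected. Moreover, there is an invariant smooth function $F_K\ge0$ which vanishes on $K$ and whose Hessian is positive definite on the normal bundle of $K$.
\end{theorem}

\begin{proof}
\emph{Step 1: minimality.} Every $Pf$ is constant on $K$. So $\mu_y=\mu$ is independent of $y\in K$, and it is the only invariant probability measure on $K$. By Lemma \ref{recur}(b), $\supp\mu=K$. As $\mu_y$ is carried by the orbit closure of $y$, the set $K$ is minimal.

Let $I$ be the ideal of smooth functions vanishing on $K$, and let $E_x=\bigcap_{f\in I}\ker df(x)$ for $x\in K$. The dimension of $E_x$ is upper semicontinuous and invariant, hence a constant $m$. Near each point of $K$ there is a chart $(x',x'')\in\R^m\times\R^{d-m}$ such that the components of $x''$ belong to $I$. Put $\Sigma=\{x''=0\}$. If a function vanishes on $K$ within the chart, then so do its derivatives with respect to $x'$. Hence
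\begin{equation}\label{flat}
f|_\Sigma\text{ vanishes to infinite order at the points of }K\text{, for every }f\in I.
\end{equation}
This applies to $Pg-\int g\,d\mu$ for every $g$. We have to show that $K\cap\Sigma$ is open in $\Sigma$, and may assume $m\ge1$ for this purpose.

\emph{Step 2: the function $F_K$.} Choose real $f_1,\dots,f_l\in I\cap\D(X)$ whose differentials define $E_x$ at every $x\in K$. Put $f=\sum f_i^2$ and $F_K=Pf$. The Hessian $q_n$ of $T^nf$ is a positive definite form on $\R^d/E_x$. The ratio $\Delta_n=\det q_n/\det q_0$ is a multiplicative cocycle with $\log\Delta_n=O(\log n)$. Therefore $\int\log\Delta_n\,d\mu=0$. By concavity of $\log\det$, the mean of $q_0,\dots,q_{N-1}$ has determinant at least $\det q_0$ at some point of $K$. So the Hessian of $F_K$ is positive definite on $\R^d/E_x$ for some $x\in K$. By invariance and minimality, this holds for all $x\in K$.

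From now on we use Section 3 with $\Lambda_\iota=\iota$. We fix a chart at a point $x_*\in K$, and $x$ denotes a point of $K$ tending to $x_*$.

\emph{Step 3: if a tame function $w$ is small on $K$, then all Taylor coefficients of $w|_\Sigma$ at $x$ are small.} Suppose that some coefficient $\ell(w)$ is visible. By \eqref{flat}, $\ell(Pw)$ is small. Lemma \ref{extract} gives a mode $u$ which is small on $K$ and has a visible Taylor coefficient along $\Sigma$. Formal power series over a field form an integral domain, so $|u|^2$ has the same two properties as $w$. Repeating, we get $d+2$ successively slower modes whose product has a visible Taylor coefficient along $\Sigma$. The product is then not small on $\Sigma$. So all these modes are visible at one point, contrary to Lemma \ref{count}.

Multiplying by a bump function, we obtain the following. If a tame $u$ has a visible derivative along $\Sigma$ at $x$, then $u$ is visible somewhere on $K\cap B(x,r)$, for every visible $r$.

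\emph{Step 4: for suitable $x$, there are $m$ modes with independent frequencies which are visible at $x$.} We consider tuples $(g_1,\dots,g_m)$ of tame functions whose Jacobian determinant with respect to $x'$ is visible at $x$. We start with the coordinates $x'$, cut off, at $x=x_*$.

Let $\ell(f)$ be the Jacobian at $x$ with $g_i$ replaced by $f$. By \eqref{flat}, $\ell(Pf)=0$. So if $f$ is tame and $\ell(f)$ is visible, Lemma \ref{extract} lets us replace $g_i$ by a mode $u$ obtained from $f$. By Step 3, we can then move $x$ within $K$ so that $u(x)$ is visible. We move it so little that the Jacobian and all modes used earlier remain visible at $x$. After $m$ replacements, the tuple consists of modes $u_1,\dots,u_m$ visible at $x$.

Suppose their frequencies are not independent, as witnessed by $a$. Choose $i$ with $a_i\ne0$ and $|\theta_i|$ maximal. Normalize $u_l(x)=1$, take $\chi\in\D((-\frac12,\frac12))$ equal to $1$ near $0$, and put
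\[f=\prod_{a_l\ne0}u_l^{a_l}\,\chi\big(|a_l|(|u_l|-1)\big).\]
This function is tame, $\|Tf-f\|_0/|\theta_i|$ is small, and $\ell(f)=a_i\ell(u_i)$ is visible. By \eqref{freq}, we can replace $u_i$ by a slower mode. By Lemma \ref{count}, this happens at most $d$ times in each position. So the procedure stops, and then the frequencies are independent.

\emph{Step 5: $K$ has no holes.} Let $\Gamma$ be given by Lemma \ref{count} for these $m$ modes. We may assume $\Gamma\to\infty$. Put $B=B(x,1/\Gamma)$. If $\chi\le1_B$ is a tame bump function at $x$, then $P\chi$ is tame, and on $K$ it equals a visible constant by Lemma \ref{recur}(a). So there is a tame $\Gamma_1$ such that
\begin{equation}\label{mass}
\mu_y(B)\ge1/\Gamma_1\quad\text{whenever }\operatorname{dist}(y,K)\le1/\Gamma_1.
\end{equation}
Near $x_*$, the function $F_K\ge0$ is uniformly convex in $x''$. Hence $F_K\ge c|x''-\gamma(x')|^2$ with a smooth $\gamma$. Thus $B\cap\{F_K\le r^2\}$ is covered by $Cr^{-m}$ balls of radius $r$ with centres in $B$.

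Suppose that $K$ is not open in the submanifold $\Sigma$ of some chart. For every $\delta>0$ below a fixed constant, there is then $y\in\Sigma$ with $\operatorname{dist}(y,K)=\delta$, joined to $K$ by a path in $\Sigma$ of length at most $C\delta$. Let $F=Pf$, where $f$ is a standard bump function with $1_{B(y,\delta/2)}\le f\le1_{B(y,\delta)}$. By Lemma \ref{recur}(b) and continuity of $P$, there is a constant $M$ with
\[F|_K=0,\qquad F(y)\ge\delta^M,\qquad\|F\|_1\le\delta^{-M}.\]
For each $t\in[0,\delta^M]$, choose $y_t$ on the path with $F(y_t)=t$. Put $r=\delta^{2M+1}$. By \eqref{flat}, $F_K(y_t)\le r^2$ once $\delta$ is below a fixed constant. So $\mu_{y_t}$ is carried by $\{F=t,\ F_K\le r^2\}$.

Take $\delta$ visible, with $C\delta\le1/\Gamma_1$ and $r\le1/\Gamma$. By \eqref{mass} and Lemma \ref{count}, each level set $\{F=t\}$ meets at least $r^{-m}/(\Gamma\Gamma_1)$ balls of the covering. Each ball does so only for $t$ in an interval of length $Cr\delta^{-M}$. Integrating over $t$, we get
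\[\delta^Mr^{-m}/(\Gamma\Gamma_1)\le Cr^{1-m}\delta^{-M},\qquad\text{i.e.}\qquad1\le C\Gamma\Gamma_1\delta.\]
This fails for $\delta=1/(\Gamma\Gamma_1\log\Lambda)$, which is an admissible choice.
\end{proof}

\begin{remark}\label{tubes}
By the Morse--Bott lemma, the sublevel sets of $F_K$ near $K$ form a base of invariant tubular neighbourhoods. We call them \emph{tubes}. By means of cut-offs, $P$ acts on smooth functions on a tube. If $Tf-f$ vanishes to some order along $K$, then so does $Pf-f$. The Hessian of $F_K$ is an invariant metric on the normal bundle. Together with $\omega$, it gives an invariant smooth volume on $K$.

If $K$ has $p$ components, then $\psi$ permutes the $p$ components of a tube cyclically. For such a component $W$ and $f\in\D(W)$, we have $pA_{pL}f=\frac1L\sum_{n<L}T^{pn}f$ on $W$. Hence $\psi^p|_W$ again satisfies Proposition \ref{volume}(iii). In local questions we may therefore assume that $K$ is connected.
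\end{remark}

\begin{proposition}\label{finite}
If $\psi^k(x)=x$ and $D\psi^k(x)=\id$ for some $x\in X$ and $k\ge1$, then $\psi^k=\id$.
\end{proposition}

\begin{proof}
Let $O$ be the interior of the fixed point set of $\psi^k$. We first show that, for $v$ in a dense subset of $\R^d$, we have $x+tv\in O$ for all sufficiently small $t>0$. By Remark \ref{tubes}, we may assume that $x=0$ is fixed by $\psi$. The finite group generated by $D\psi(0)$ has $d$ algebraically independent homogeneous invariant polynomials $q_i$. Their differentials are independent at the points $v$ of a dense set. As $t\to0$, the maps $y\mapsto(t^{-\deg q_i}Pq_i(ty))_i$ converge in $C^1$ to $(q_i)_i$, so they are injective on a fixed ball about $v$. Also $t^{-1}\psi^k(ty)\to y$ locally uniformly. Since the $Pq_i$ are invariant, $\psi^k=\id$ near $tv$.

Thus $O\ne\emptyset$, and the same conclusion holds at every point of $\overline O$. If $\overline O\ne X$, some open ball disjoint from $\overline O$ has a boundary point in $\overline O\subset X$. A direction $v$ pointing into this ball gives a contradiction.
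\end{proof}

\section{Symbols on domains in $\R^3$}

In this section $d=3$. We need rotation numbers. Let $W$ be a connected manifold with finitely generated first cohomology, and let $\tau$ be a diffeomorphism of $W$. Assume that $W$ is exhausted by compact invariant sets on which $D\tau^n=O(n^\eps)$. The powers of $\tau$ grow sublinearly on the lattice $H^1(W;\Z)$, so some power acts trivially. Replace $\tau$ by this power. For smooth $v:W\to\{|z|=1\}$ we can then write $v\circ\tau=ve^{i\xi}$ with $\xi$ real and smooth. The sums $\xi_n=\sum_{j<n}\xi\circ\tau^j$ satisfy $d\xi_n=O(n^\eps)$. Hence
\[\rot[v]=\int\xi\,d\nu\in\T\]
is the same for all compactly supported invariant probability measures $\nu$. This defines a homomorphism on $H^1(W;\Z)$. We call the map \emph{resonant} on $W$ if $\rot$ is not injective. This does not depend on the power chosen.

Let $K$ be a minimal circle. By Remark \ref{tubes}, its normal bundle has coordinates $(\vartheta,w)\in\T\times\C$ in which $D\psi$ acts by
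\[(\vartheta,w)\mapsto(\vartheta+\alpha,\eta(\vartheta)w)\quad\text{or}\quad(\vartheta,w)\mapsto(\vartheta+\alpha,\eta(\vartheta)\bar w),\]
with $|\eta|=1$ and $\alpha/2\pi$ irrational. By a \emph{polynomial} we mean a homogeneous polynomial in $w,\bar w$ with coefficients smooth in $\vartheta$.

\begin{lemma}\label{nonres}
Let $Y$ be one of the following:
\begin{enumerate}
\item[(a)] a connected minimal set of dimension two;
\item[(b)] the unit normal bundle of a minimal circle, on which all invariant polynomials are constant.
\end{enumerate}
Then $Y$ is a torus, and the induced map, again denoted by $\psi$, is not resonant on $Y$.
\end{lemma}

\begin{proof}
In case (a), $Y$ is orientable, and a power of $\psi$ acts trivially on homology without having fixed points. So $Y$ is a torus by the Lefschetz theorem. In both cases $\psi$ preserves a smooth area on $Y$.

Suppose that $\psi$ is resonant. For a suitable $\tau=\psi^p$, there is a basis $b_1,b_2$ of $H^1(Y;\Z)$ with $\rot b_1=0$ and $\rot b_2=2\pi\beta$, where $\beta$ is zero or irrational. In case (b), $\beta\ne0$ because $\alpha/2\pi$ is irrational. In case (a) we use a theorem of Franks \cite{Fr}: an area preserving torus homeomorphism which is homotopic to the identity and has mean translation zero has a fixed point. So again $\beta\ne0$. Let $\Lambda$ be the sequence of continued fraction denominators of $\beta$. Then, for classes $b$ with tame coordinates,
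\begin{equation}\label{gap}
\rot b=0\quad\text{or}\quad\operatorname{dist}(\rot b,2\pi\Z)\ge1/\Lambda.
\end{equation}

Let $\Psi\in\{\psi,\tau\}$ fix the class of a unimodular $v_0$. Write $v_0\circ\Psi=v_0e^{i(\theta+\xi)}$, where $\theta$ is a constant and $\xi$ has mean zero. The sums $\xi_n$ along $\Psi$ are $O(n^\eps)$ in every $C^s$. So with $N=\Lambda^4$, the function $v=v_0\exp(\frac iN\sum_{n<N}\xi_n)$ is tame and satisfies
\[v\circ\Psi=e^{i\theta}e^{i\xi_N/N}v.\]
We use this construction twice.

First take $\Psi=\psi$ and the class $\sum_{j<p}(\psi^*)^jb_2$, whose rotation number for $\tau$ is $2\pi p\beta$. We obtain a unimodular mode $u_0$ on $Y$ with a frequency $\theta_0$. If $e^{ij\theta_0}-1$ is small for some tame $j\ne0$, we replace $u_0$ by $u_0^j$. The new frequency is small, and at least $1/(p\Lambda)$ in modulus by \eqref{gap}. In either case, $\theta_0$ together with any successively slower frequencies of modulus at most $\Lambda^{-2}$ is independent.

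Next take $\Psi=\tau$ and the class $b_1$. We obtain a tame $v$, mapping onto the unit circle, with $|v\circ\tau-v|\le\Lambda^{-3}$. The functions $f_l=\sum_{j<p}(T^jv)^l$, $1\le l\le p$, satisfy $|Tf_l-f_l|\le p\Lambda^{-3}$. One of them has a visible first derivative somewhere. Otherwise Newton's identities would confine the values of $v$ to $p$ discs of small radius. In case (b) we take $v_0$ to be a monomial in $e^{\pm i\vartheta},w,\bar w$. Then $\xi$ depends only on $\vartheta$, and the $f_l$ are polynomials.

Lemma \ref{extract}, including \eqref{freq}, can be applied on $Y$ with $\ell$ a first derivative. In case (a), extend the function to $X$ and note that $P$ of it is constant on $Y$. In case (b), extend a polynomial to a function on $X$ having it as leading Taylor term along the circle. Then $T$ acts on leading terms through the induced map, the leading term of the image under $P$ is constant on $Y$ by hypothesis, and leading terms of modes are modes on $Y$.

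We thus obtain a mode $u_1$ on $Y$ which is not small and has $|\theta_1|\le\Lambda^{-2}$. Suppose that $|u_1|^4$ has a visible first derivative at some point. At that point, both $u_1$ and a first derivative of $|u_1|^2$ are visible. We obtain a slower mode $u_2$, and a nearby point at which $u_1$ and $u_2$ are visible. Then $u_0,u_1,u_2$ contradict Lemma \ref{count} on the surface $Y$.

Hence $|u_1|$ is a visible constant up to a small error. The class $b$ of $u_1/|u_1|$ is then tame, and $\rot b=p\theta_1(1+\text{small})$. This contradicts \eqref{gap}.
\end{proof}

\begin{proposition}\label{local}
Every minimal set $K$ has a tube $W$ of one of the following types.
\begin{enumerate}
\item[(I)] All derivatives of $\psi^n$ are bounded on compact subsets of $W$, uniformly in $n\in\Z$, and the minimal sets in $W$ have dimension at most one.
\item[(II)] $K$ consists of circles or of tori, and the components of the minimal sets in $W\setminus K$ are the components of the level sets of $F_K$, which are tori.
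\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $K$ is connected. We shrink $W$ when necessary.

\emph{Step 1: the cases of Lemma \ref{nonres}.} In case (a), $\psi$ is not resonant on $W$. In case (b), it is not resonant on $W\setminus K$. Indeed, in polar coordinates $\psi$ extends continuously to $Y$, and invariant measures on the level sets of $F_K$ accumulate at invariant measures on $Y$. Suppose $W\setminus K$ contained a minimal set of dimension at most one. Some non-zero class would restrict trivially to one of its components, and a multiple of that class would have rotation number zero. This is impossible. So by Theorem \ref{structure}, the minimal sets in $W\setminus K$ are closed surfaces inside level sets of $F_K$, and (II) holds.

If $K$ is a point at which $D\psi$ has finite order, then (I) holds by Proposition \ref{finite}. Two cases remain, and we prove (I) in both. Below, \emph{flat} means vanishing to infinite order along $K$.

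\emph{Step 2: formal linearization at a point.} Let $K=\{0\}$, and let $U=D\psi(0)$ have infinite order. As $U$ preserves a metric, $U(w,z)=(e^{i\alpha}w,\pm z)$ in suitable coordinates on $\C\times\R$, with $\alpha/2\pi$ irrational. On each finite dimensional space of jets at $0$, the powers of $T$ are $o(n)$, hence bounded. So Bochner's averages $\frac1N\sum_{n<N}U^{-n}\psi^n$ converge as formal power series, and the limit conjugates $\psi$ to $U$. By Borel's theorem, we may assume that $\psi-U$ is flat.

\emph{Step 3: formal linearization along a circle.} Let $K$ be a circle with an invariant polynomial that is not constant on $|w|=1$. We may take it real. Its harmonics $\re(g_k(\vartheta)w^k)$ are separately invariant. So for some $k\ge1$, $|g_k|$ is a non-zero constant, which we normalize to $1$. Pass to the $k$-fold cover of $W$ and replace $w$ by $g_k^{1/k}w$. The linearized lift $T_0$ of $T$ and the generating deck transformation preserve $|w|$ and $\re w^k$. Hence they act on $w$ by commuting constant elements of a finite dihedral group, the second one by a rotation. There are two possibilities:
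\begin{itemize}
\item both multiply $w$ by $k$-th roots of unity;
\item in suitable real linear coordinates $(y,z)$, both multiply each coordinate by $\pm1$. In this case we reset $k=2$.
\end{itemize}

Let $\zeta_0$ be one of these coordinates, with $T_0\zeta_0=\lambda\zeta_0$. Suppose that $\zeta=\zeta_0+O(2)$ transforms like $\zeta_0$ under the deck group and that $T\zeta=\lambda\zeta+g+O(j+1)$. Here $g$ is a polynomial of degree $j\ge2$, and $O(j)$ denotes vanishing to order $j$ along $K$. The function $\zeta^k$ descends to $W$, and
\[T\zeta^k-\zeta^k=k\lambda^{-1}\zeta_0^{k-1}g+O(k+j).\]
So $P\zeta^k=\zeta^k+H+O(k+j)$ with a polynomial $H$ of degree $k+j-1$. Invariance of $P\zeta^k$ gives $T_0H-H=-k\lambda^{-1}\zeta_0^{k-1}g$. Both $T_0$ and the deck group preserve each monomial up to its coefficient. Write the part of $H$ divisible by $\zeta_0^{k-1}$ as $k\zeta_0^{k-1}h$. Then $T_0h-\lambda h=-g$, so $\zeta+h$ satisfies our assumption with $j+1$ in place of $j$. By Borel's theorem, we may assume that $T\zeta-\lambda\zeta$ is flat for each normal coordinate $\zeta$.

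\emph{Step 4: removing the flat terms.} If $K$ is a circle with the complex coordinate $w$, then $Pw^k-w^k$ is flat. So $w'=w(Pw^k/w^k)^{1/k}$ is a smooth coordinate. Its $k$-th power is invariant, and therefore $w'\circ\psi^k=w'$.

Now let $z$ be a real normal coordinate and let $y$ be the other one, with $y=w$ if $K$ is a point. The invariant functions $F=P(z^2)$ and $G=P(|y|^2)$ differ from $z^2$ and $|y|^2$ by flat functions. Let $\chi\in\D(\R)$ be even and equal to $1$ on $[-2,2]$. Multiply $y$ by $1+\chi(z/|y|)(\sqrt G/|y|-1)$, which is $1$ plus a flat function. We then have $G=|y|^2$ in the cone $|z|\le|y|$. As a function of $z$, $F$ has a unique minimum at $z=\gamma$, where $\gamma$ is a smooth flat function of the other coordinates.

For $s>0$ near $0$, the invariant set $\{G=s^2,\ F<s^2/4\}$ lies in the cone. It consists of one or two annuli, each containing one closed curve of $\{|y|=s,\ z=\gamma\}$. The points at which $F$ is minimal on their annulus form a compact invariant set. This set lies in the curves and meets each of them. It contains no periodic point. Indeed, the class of $e^{i\vartheta}$ on $W$, or of $w/|w|$ on the union of the annuli if $K$ is a point, has rotation number $\alpha$, as one sees by letting $s\to0$. By Theorem \ref{structure}, the set is therefore a union of closed curves, so it consists of the whole curves.

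Thus the hypersurface $\{z=\gamma\}$ is invariant. The function $P((z-\gamma)^2)\ge0$ vanishes on it and differs from $z^2$ by a flat function. So it equals $a(z-\gamma)^2$ with $a>0$ smooth. Then $z'=\sqrt a\,(z-\gamma)$ is a coordinate with invariant square, and $z'\circ\psi^2=z'$.

\emph{Step 5: a circle action.} If $K$ is a circle, a power $\tau$ of the lifted map now fixes all normal coordinates. If $K$ is a point, the Morse lemma with parameter $z'$ gives a coordinate $w'$ with $P|w|^2=|w'|^2+g(z')$. Then $\tau=\psi^2$ fixes $|w'|$ and $z'$. In both cases, $\tau$ preserves each oriented orbit of the standard rotation field $V$, in the variable $\vartheta$ or $\arg w'$ respectively.

Let $\rho$ be the density of $\omega$ in these coordinates, and let $\bar\rho$ be its mean over the orbits of $V$. The field $(\bar\rho/\rho)V$ generates a smooth circle action. Its time parameter measures each orbit by the conditional measure of $\omega$, which $\tau$ preserves. So $\tau$ acts on each non-trivial orbit as a rotation. The angle is the rotation number of the angular class, and is therefore constant. Hence $\tau$ belongs to the circle action, and (I) follows.
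\end{proof}

\begin{corollary}\label{global}
Either every minimal set has a tube of type {\rm(I)}, or $X$ contains a two-dimensional minimal set and is diffeomorphic to $\T\times\R^2$ or $\T^2\times\R$.
\end{corollary}

\begin{proof}
Tubes of different types cannot meet. As $X$ is connected, only one type occurs. In type (II), the components of the minimal sets partition $X$ into tori and circles. Each has a neighbourhood $\T^2\times\R$ or $\T\times\R^2$ with the standard partition. The quotient is a connected non-compact one-dimensional manifold, whose boundary points are the circles. So it is $\R$ or $[0,\infty)$. Over its interior, $X$ is a smooth torus bundle, which is trivial. Thus $X$ is $\T^2\times\R$, or a solid torus with an open collar attached.
\end{proof}

\section{Mean ergodic composition operators on $\D'(X)$}

We now drop the standing assumption on $C_\phi$. The next construction follows the skew products of \cite{B,F,P}. The additional ingredient is a Diophantine rotation in the fibre, which makes the means converge.

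\begin{theorem}\label{counter}
Suppose that $\T^2$ acts smoothly and effectively on a domain $X\subseteq\R^d$. Then there is a diffeomorphism $\phi$ of $X$ such that $C_\phi$ is uniformly mean ergodic on $\D'(X)$ but not power bounded. If the action is real analytic, $\phi$ can be chosen real analytic.
\end{theorem}

\begin{proof}
Write the action as $(a,b)x$. An effective torus action on a connected manifold has a free orbit, say through $x_0$. Approximate the function $(a,b)x_0\mapsto e^{ia}$ by a polynomial on $\R^d$ and average against the character $e^{-ia}$. After normalizing, we get a function $g$ with
\[g((a,b)x)=e^{ia}g(x),\qquad g(x_0)=1,\]
which is real analytic if the action is. Let $(\Omega_k)$ be an exhaustion of $X$ by compact $\T^2$-invariant sets. Choose integers $q_1\mid q_2\mid\cdots$ inductively, and put
\[\alpha=2\pi\sum_kq_k^{-1},\qquad M_k=2^k+\sum_{j\le k}\|g^{q_j}\|_{C^k(\Omega_k)},\qquad N_k=\lceil M_k\rceil^k.\]
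If the $q_k$ grow fast enough, then $0<|e^{iq_k\alpha}-1|\le e^{-q_k^2}N_k^{-3}$ for all $k$. In particular, $\alpha/2\pi$ is irrational. By the Borel--Cantelli lemma, there is $\beta$ with
\begin{equation}\label{dio}
|e^{i(j\alpha+l\beta)}-1|\ge c(|j|+|l|)^{-3}\qquad(j,l\in\Z,\ l\ne0).
\end{equation}
Define
\[f_n=\re\sum_k(e^{inq_k\alpha}-1)g^{q_k},\qquad\psi(x)=(\alpha,\beta+f_1(x))x,\qquad\phi=\psi^{-1}.\]
The $f_n$ are smooth, real analytic if $g$ is, and invariant under the second circle. So $\psi$ is a diffeomorphism with $\psi^n(x)=(n\alpha,n\beta+f_n(x))x$. It is a shear along the second circle followed by an element of $\T^2$. Hence it preserves every $\T^2$-invariant smooth volume.

On the orbit of $x_0$, the $q_k$-th Fourier coefficient of $\partial_af_n$ has modulus $q_k|e^{inq_k\alpha}-1|/2$. This is unbounded in $(k,n)$. So $D\psi^n$ is unbounded on that orbit, and neither $T$ nor $C_\phi$ is power bounded.

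By Proposition \ref{volume}, it remains to show that $A_Nh$ converges for $h\in\D(X)$. Let $R$ be the action of $(\alpha,\beta)$. If $h$ is invariant under the second circle, then $T^nh=h\circ R^n$, and the means converge because $h\mapsto h\circ R$ is power bounded. So we may assume that $h$ has mean zero along the second circle.

Let $N_k\le N<N_{k+1}$ and $H(x)=(0,\re\sum_{j\le k}g(x)^{q_j})x$. On a fixed compact set and in a fixed $C^s$-norm, $H^{\pm1}$ are of size $N^{o(1)}$, because $M_k\le N^{1/k}$. For $n\le N$, the terms of $f_n$ with index greater than $k$ add up to $O(1/N)$ in that norm. Hence
\[\Big\|A_Nh-\frac1N\sum_{n<N}h\circ H\circ R^n\circ H^{-1}\Big\|_s\le N^{-1+o(1)}.\]
The function $h\circ H$ also has mean zero along the second circle. Expanding it in characters of $\T^2$ and using \eqref{dio}, we get
\[\Big\|\frac1N\sum_{n<N}h\circ H\circ R^n\Big\|_s\le\frac CN\|h\circ H\|_{s+6}\le N^{-1+o(1)}.\]
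The supports stay in a fixed compact set, so $A_Nh\to0$ in $\D(X)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X\subseteq\R^d$, $d\le3$, be a domain which is not diffeomorphic to $\T\times\R^2$ or $\T^2\times\R$. For every smooth diffeomorphism $\phi$ of $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $C_\phi$ is power bounded on $\D'(X)$.
\item[(ii)] $C_\phi$ is Ces\`aro bounded on $\D'(X)$.
\item[(iii)] $C_\phi$ is mean ergodic on $\D'(X)$.
\item[(iv)] $C_\phi$ is uniformly mean ergodic on $\D'(X)$.
\item[(v)] For some $p\ge1$, $\phi^p$ belongs to a smooth, possibly trivial, action of $\T$ on $X$.
\end{enumerate}
For $d=1$ these conditions are equivalent to $\phi^2=\id$. On every domain diffeomorphic to $\T\times\R^2$ or $\T^2\times\R$, some $\phi$ satisfies {\rm(iv)} but not {\rm(i)}.
\end{theorem}

\begin{proof}
If (v) holds, then $S$ is power bounded, which gives (i). Clearly (i) implies (ii), and (ii), (iii), (iv) are equivalent by Proposition \ref{volume}.

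Assume (iii). If $d=3$, Corollary \ref{global} shows that $X$ is covered by tubes of type (I). If $d\le2$, consider $\phi\times\id$ on $X\times\R^{3-d}$. Its composition operator is Ces\`aro bounded, since the means commute with differentiation in the new variables. Its minimal sets are copies of compact submanifolds of $\R^d$, so they have dimension at most one. Again Corollary \ref{global} gives type (I).

In both cases, all derivatives of $\psi^n$, $n\in\Z$, are uniformly bounded on compact sets. The means of the pull-backs of the Euclidean metric thus accumulate at an invariant smooth Riemannian metric. The isometry group of this metric is a Lie group acting smoothly and properly; see \cite{MS}. As the orbits of $\phi$ are relatively compact, the closure of $\{\phi^n:n\in\Z\}$ in it is a compact abelian Lie group. Its orbits are the minimal sets, and its identity component is a torus with a free orbit. This torus therefore has dimension at most one, and it contains a power of $\phi$. This proves (v).

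For $d=1$, the increasing isometry $\phi^2$ is a translation in arc length with relatively compact orbits. Hence $\phi^2=\id$; conversely this implies (v). The last assertion follows from Theorem \ref{counter}.
\end{proof}

Together with Remark \ref{onto}, this answers the question of \cite{KS}: every mean ergodic composition operator on $\D'(\R)$ is power bounded, and its square is the identity.

\begin{corollary}
Consider the statement that, for diffeomorphisms $\phi$ of $X$, mean ergodicity of $C_\phi$ on $\D'(X)$ implies power boundedness.
\begin{enumerate}
\item[(a)] It holds for $X=\R^d$ if and only if $d\le3$.
\item[(b)] It holds for all domains $X\subseteq\R^d$ if and only if $d\le2$.
\item[(c)] For a domain $X\subseteq\R^d$ with $d\le3$, it holds if and only if $X$ admits no effective smooth $\T^2$-action.
\end{enumerate}
In {\rm(a)} and {\rm(b)} the counterexamples can be chosen real analytic.
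\end{corollary}

\begin{proof}
Combine Theorems \ref{counter} and \ref{main}. For $d\ge4$, use the linear action of $\T^2$ on $\C^2\times\R^{d-4}$. For $d=3$, use the complement of a line, which is analytically diffeomorphic to $\T\times\R^2$.
\end{proof}

We do not know whether (c) remains true for $d\ge4$. Theorem \ref{counter} gives one implication in all dimensions.

\begin{example}
On $\R^4=\C^2$ we may take $g=z_1$ in the proof of Theorem \ref{counter}. With $q_k,\alpha,\beta$ chosen as there, let
\[\phi^{-1}(z_1,z_2)=\big(e^{i\alpha}z_1,\ e^{i(\beta+f(z_1))}z_2\big),\qquad f(z)=\re\sum_k(e^{iq_k\alpha}-1)z^{q_k}.\]
Then $\phi$ is real analytic and preserves Lebesgue measure. The operator $C_\phi$ is uniformly mean ergodic on $\D'(\R^4)$, but it is not power bounded.
\end{example}

\end{document}
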